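\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{A short proof of the Alon--Bukh--Polyanskiy bound\\ for list-decodable zero-rate codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathop{{}\mathbb{E}}}
\def\Ldecodable/{$\mathord<L$-list-decodable}
\DeclareMathOperator{\maxcode}{maxcode}
\DeclareMathOperator{\mcor}{mcor}
\DeclareMathOperator{\sign}{sign}

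\begin{document}
\maketitle

\begin{abstract}
Let $\tau_L$ be the largest radius at which binary codes of positive rate can be decoded with lists of fewer than $L$ words. Alon, Bukh and Polyanskiy proved that, for even $L$, a code decodable at radius $\tau_L+\veps$ has $O(1/\veps)$ words, and that this is tight. We give a short elementary proof, based on a recursion for the number of codewords in a Euclidean ball. It needs no Ramsey theory, minimax theorem or weighted mean radii, and it gives an explicit constant. For odd $L$ the same method yields the bound $\exp(O(\veps^{-2}))$, in place of the tower of exponentials that they obtained for $L\geq 5$.
\end{abstract}

\section{Introduction}

The subject of this note is the size of binary codes that can be list-decoded from slightly more errors than any code of positive rate can tolerate.

A code $C\subset\{0,1\}^n$ is \emph{\Ldecodable/ with radius $\tau$} if no Hamming ball of radius $\tau n$ contains $L$ of its words. Put
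\begin{equation}\label{eq:mu}
  \mu_L\eqdef 4^{-k}\binom{2k}{k}\quad\text{for }L\in\{2k,2k+1\},\qquad \tau_L\eqdef\frac{1-\mu_L}{2}.
\end{equation}
Below the radius $\tau_L$ there are \Ldecodable/ codes of positive rate, and above it there are none \cite{Bli}. Following \cite{ABP}, we write $\maxcode_L(\veps)$ for the largest size of an \Ldecodable/ code with radius $\tau_L+\veps$, the length $n$ being arbitrary.

The case $L=2$ is classical: the bound of Plotkin \cite{Plo} and the construction of Levenshtein \cite{Lev} give $\maxcode_2(\veps)=\Theta(1/\veps)$. For larger $L$, three works are relevant to us. The first is that of Blinovsky \cite{Bli}, who deduced from Ramsey's theorem that $\maxcode_L(\veps)$ is finite. Next, Alon, Bukh and Polyanskiy \cite{ABP} showed that it is $\Theta(1/\veps)$ for every even $L$, and $\Theta(\veps^{-3/2})$ for $L=3$. Lastly, Resch, Yuan and Zhang \cite{RYZ} carried the method of \cite{ABP} over to larger alphabets and to list recovery, obtaining the even binary case again along the way.

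The upper bound for even $L$ is the main theorem of \cite{ABP}. Its proof uses the minimax theorem to express the radius of an $L$-tuple as a maximum of weighted mean radii, reduces to finitely many weights by a polyhedral decomposition, and shows that the uniform weight is the unique optimum for random words. It then rules out large biased subcodes by means of the hypergraph Ramsey theorem and a convexity lemma from \cite{Pol}, and infers that most $L$-tuples have nearly uniform joint type. The proof in \cite{RYZ} has the same plan. The proof given here contains none of these steps.

\subsection{Our results}
To show what the upper bound has to match, we begin with the lower bound. The code is the one from \cite[Theorem~1]{ABP}; we only include a brief computation of its radius.
\begin{theorem}[\cite{ABP}]\label{thm:lower}
For even $L\geq 2$ we have $\maxcode_L(\veps)\geq \tfrac14 L\mu_L\,\veps^{-1}-O(1)$.
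\end{theorem}

Our main purpose is a new proof of \cite[Theorem~2]{ABP}, which we obtain in the following explicit form.
\begin{theorem}\label{thm:even}
For even $L\geq 2$ and $0<\veps\leq 1$ we have
\[
  \maxcode_L(\veps)\leq K_L\,\veps^{-1},\qquad\text{where }K_L\eqdef 4^LL^3(4L^8)^{2L^5}.
\]
\end{theorem}

For odd $L\geq 5$, the bound recorded in \cite{ABP} is a tower of height $L$. A part of our argument suffices to bring this down to a single exponential.
\begin{theorem}\label{thm:odd}
For odd $L\geq 3$ and $\veps>0$ we have $\maxcode_L(\veps)\leq 4^L(2L^2)^{1+L^2/\veps^2}$.
\end{theorem}

We use two standard facts without proof: a nonempty polytope has a vertex, and a finite Markov chain has a stationary distribution.

\section{Overview of the proof of Theorem~\ref{thm:even}}
The \emph{radius} of an $L$-tuple of words is the least possible maximum distance from a center to these words, and its \emph{mean radius} is the least possible average distance. The averaging argument of Plotkin and Blinovsky finds a tuple of small mean radius in any large code. As in \cite{ABP}, the task is to pass from the mean radius to the radius while discarding few tuples.

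Regard the codewords as unit vectors, and let $N(r)$ be the largest number of them in a Euclidean ball of squared radius $1-r$. Draw $L$ codewords at random from such a fullest ball. We make three observations.
\begin{enumerate}
\item Since $L$ is even, the majority vote of any $L-1$ of the words is a majority vote of all $L$. If each of these $L$ votes is close to its own $L-1$ voters, and the mean radius is small, then some mixture of the votes is close to all $L$ words (Lemma~\ref{lem:ties}).
\item The expected mean radius is at most $\tau_L-r/4$ (Corollary~\ref{cor:average}).
\item As $\tau_{L-1}<\tau_L$, the condition on the votes holds with room to spare, unless some word deviates from the center of the ball by a constant $\delta$ in a direction determined by the other words. Deviating words lie in a ball of squared radius $1-r-\delta^2$, so there are at most $N(r+\delta^2)$ of them (Lemma~\ref{lem:abundance}).
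\end{enumerate}
Together these give
\[
  (\veps+r/2)\,N(r)\leq L^3N(r+\delta^2).
\]
We apply this inequality at $r=0,\delta^2,2\delta^2,\dotsc$ until $r$ exceeds $1$. The first step loses a factor $O(1/\veps)$, and each of the boundedly many later steps loses a constant.

Several of the devices are borrowed. The rounding step (Proposition~\ref{prop:rounding}) is from \cite{ABP}. Passing to a fullest ball is familiar from the Elias--Bassalygo bound, and moving its center along a direction of deviation is the energy increment of weak regularity and boosting, as in \cite{TTV}. Exchanging one word at a time is Lindeberg's replacement trick. Weights that balance the flow in a Markov chain are used in a similar way in the theory of correlated equilibria \cite{HS}.

\section{Radii and mean radii}
\paragraph{Definitions}
From now on the alphabet is $\{-1,1\}$. For $x,y\in\R^n$ put $\ip{x}{y}\eqdef\frac1n\sum_j x_jy_j$ and $\norm{x}^2\eqdef\ip{x}{x}$. Thus words have norm $1$, points of $[-1,1]^n$ have norm at most $1$, and the Hamming distance between words $x$ and $y$ is $(1-\ip{x}{y})n/2$. We set $\sign 0=0$ and apply $\sign$ to vectors coordinatewise.

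The \emph{mean correlation} of an $L$-tuple of words $x=(x^{(1)},\dotsc,x^{(L)})$ is
\[
  \mcor(x)\eqdef\frac{1}{Ln}\sum_{j=1}^n\bigl\lvert x^{(1)}_j+\dotsb+x^{(L)}_j\bigr\rvert=\max_{y\in[-1,1]^n}\frac1L\sum_{i=1}^L\ip{x^{(i)}}{y}.
\]
The normalized mean radius of $x$ is then $(1-\mcor(x))/2$.

With $L\geq 2$ fixed, call a code \emph{$\veps$-spread} if there is no $y\in[-1,1]^n$ such that $\ip{x}{y}\geq\mu_L-\veps$ for $L$ distinct codewords $x$. Allowing fractional centers in this way costs only a constant factor.

\begin{proposition}\label{prop:rounding}
If $C$ is \Ldecodable/ with radius $\tau_L+\veps$, then there is an $\veps$-spread code of size at least $4^{-L}\abs{C}$.
\end{proposition}
\begin{proof}
If the length $n$ is at most $2L$, a single word will do. Otherwise, take at least $4^{-L}\abs{C}$ codewords that share their first $2L$ coordinates, and delete those coordinates. We claim that the resulting code is $\veps$-spread.

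Suppose that some $L$ of its words have inner product at least $\rho\eqdef\mu_L-\veps$ with a point $y\in[-1,1]^{n-2L}$. The points of the cube having the same $L$ inner products as $y$ form a nonempty polytope. A vertex of it has at most $L$ coordinates in $(-1,1)$, since otherwise it could be perturbed in two opposite directions. Round these coordinates to a nearest sign, and restore the common prefix. Since $\rho\leq\frac12$, we get a word $w$ such that each of the $L$ original codewords $x$ satisfies
\[
  \sum_{j=1}^n x_jw_j\geq\rho(n-2L)-L+2L\geq\rho n.
\]
These codewords are within distance $(\tau_L+\veps/2)n$ of $w$, a contradiction.
\end{proof}

\paragraph{Breaking ties}
The next lemma turns a bound on the mean radius into a bound on the radius.

\begin{lemma}\label{lem:ties}
Let $L$ be even and $\rho\geq0$. For an $L$-tuple of words $x$, put $y^{(k)}\eqdef\sign\sum_{i\neq k}x^{(i)}$. Suppose that
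\[
  \mcor(x)\geq\rho\qquad\text{and}\qquad\ip{x^{(i)}}{y^{(k)}}\geq\rho\quad\text{for all }i\neq k.
\]
Then there is $y\in[-1,1]^n$ with $\ip{x^{(i)}}{y}\geq\rho$ for all $i$.
\end{lemma}
\begin{proof}
Put $q_{ik}\eqdef\ip{x^{(i)}}{y^{(k)}}-\rho$, so that $0\leq q_{ik}\leq1$ for $i\neq k$. A nonzero coordinate of $\sum_ix^{(i)}$ is even, and so it keeps its sign when $x^{(k)}$ is subtracted. Therefore
\begin{equation}\label{eq:columns}
  \sum_{i=1}^L q_{ik}=L\bigl(\mcor(x)-\rho\bigr)\geq0\qquad\text{for every }k.
\end{equation}
Consider the Markov chain on $\{1,\dotsc,L\}$ that moves from $k$ to each $i\neq k$ with probability $q_{ik}/L$, and otherwise stays at $k$. Let $\pi$ be a stationary distribution. The flow into each state $i$ equals the flow out of it, that is, $\sum_{k\neq i}q_{ik}\pi_k=\pi_i\sum_{k\neq i}q_{ki}$. Adding $q_{ii}\pi_i$ to both sides and using \eqref{eq:columns}, we see that $y\eqdef\sum_k\pi_ky^{(k)}$ satisfies
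\[
  \ip{x^{(i)}}{y}-\rho=\sum_kq_{ik}\pi_k=\pi_i\sum_kq_{ki}\geq0.\qedhere
\]
\end{proof}

\section{Averaging}
\paragraph{Sums of random signs}
Let $u_1,u_2,\dotsc$ be independent random signs with mean $t\in[-1,1]$. Write $S_\ell\eqdef u_1+\dotsb+u_\ell$ and $f_\ell(t)\eqdef\E\abs{S_\ell}/\ell$.

\begin{lemma}\label{lem:signs}
For every $\ell\geq1$ we have $f_\ell(t)\geq\mu_\ell$. If $\ell$ is even, then $f_\ell(t)\geq\mu_\ell+t^2/2$.
\end{lemma}
\begin{proof}
If $\ell$ is even, then $\sign S_{\ell+1}$ equals $\sign S_\ell$ when $S_\ell\neq0$, and equals $u_{\ell+1}$ otherwise. By symmetry, $\E[u_i\sign S_{\ell+1}]$ is the same for all $i\leq\ell+1$. Averaging it over $i\leq\ell$, averaging it over $i\leq\ell+1$, and taking $i=\ell+1$, we obtain
\begin{equation}\label{eq:identity}
  \frac{\E\abs{S_\ell}}{\ell}=\frac{\E\abs{S_{\ell+1}}}{\ell+1}=\Pr[S_\ell=0]+\E[u_{\ell+1}\sign S_\ell].
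\end{equation}
At $t=0$ the right side is $\mu_\ell=\mu_{\ell+1}$. As $f_1=\mu_1=1$, it follows that $f_\ell(0)=\mu_\ell$ for all $\ell$.

Since $f_\ell(-t)=f_\ell(t)$, it remains to bound $f_\ell'(t)$ for $0\leq t<1$. The quantity $\E\abs{S_\ell}$ is affine in the mean of each of the $\ell$ signs, with slope $\frac12\E\bigl(\abs{S_{\ell-1}+1}-\abs{S_{\ell-1}-1}\bigr)=\E\sign S_{\ell-1}$. Hence $f_\ell'(t)=P_+-P_-$, where $P_\pm\eqdef\Pr[\pm S_{\ell-1}>0]$. A sequence of signs with sum $s\geq1$ is $\bigl(\frac{1+t}{1-t}\bigr)^s$ times as likely as its negative, so $(1-t)P_+\geq(1+t)P_-$. In other words,
\[
  f_\ell'(t)\geq t\Pr[S_{\ell-1}\neq0].
\]
The right side is nonnegative, and it equals $t$ when $\ell$ is even. Integrating completes the proof.
\end{proof}

\paragraph{Words in a Euclidean ball}
The smaller the ball that contains a set of words, the larger is the mean correlation of a random tuple from that set.

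\begin{corollary}\label{cor:average}
Let $L$ be even, and let $D$ be a nonempty set of words in a Euclidean ball of squared radius $1-r$. If $x$ is uniform on $D^L$, then $\E\mcor(x)\geq\mu_L+r/2$.
\end{corollary}
\begin{proof}
Let $c$ be the center of the ball, and let $m$ be the centroid of $D$. Then
\[
  1-r\geq\E\norm{x^{(1)}-c}^2=1-\norm{m}^2+\norm{m-c}^2,
\]
so $\norm{m}^2\geq r$. The $j$th coordinates of $x^{(1)},\dotsc,x^{(L)}$ are independent signs with mean $m_j$. By Lemma~\ref{lem:signs}, $\E\mcor(x)=\frac1n\sum_jf_L(m_j)\geq\mu_L+\norm{m}^2/2$.
\end{proof}

\section{Abundance of tuples close to their majority}
Let $C\subset\{-1,1\}^n$ be any nonempty code. For $0\leq r\leq1$ define
\[
  N(r)\eqdef\max_{c\in\R^n}\bigl\lvert\{x\in C:\norm{x-c}^2\leq1-r\}\bigr\rvert,
\]
and let $D_r\subset C$ be a set attaining the maximum. For $r>1$ put $N(r)\eqdef1$. Note that $N(0)=\abs{C}$, and that $N(r)\geq1$ for all $r\geq 0$.

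\begin{lemma}\label{lem:abundance}
Let $\ell$ be odd, $0\leq r\leq1$ and $\delta>0$. If $x^{(1)},\dotsc,x^{(\ell)}$ are independent and uniform on $D_r$, then
\[
  \Pr\Bigl[\bigl\langle x^{(1)},\sign(x^{(1)}+\dotsb+x^{(\ell)})\bigr\rangle<\mu_\ell-\ell\delta\Bigr]\leq\ell\,\frac{N(r+\delta^2)}{N(r)}.
\]
\end{lemma}
\begin{proof}
Let $c$ be the center of the ball defining $D_r$. We may assume that $c\in[-1,1]^n$, because truncating the coordinates of $c$ to $[-1,1]$ does not increase its distance to any word. Fix $v\in[-1,1]^n$. If $x\in D_r$ and $\ip{x-c}{v}\leq-\delta$, then
\[
  \norm{x-(c-\delta v)}^2=\norm{x-c}^2+2\delta\ip{x-c}{v}+\delta^2\norm{v}^2\leq1-r-\delta^2.
\]
Consequently,
\begin{equation}\label{eq:deviate}
  \bigl\lvert\{x\in D_r:\ip{x-c}{v}\leq-\delta\}\bigr\rvert\leq N(r+\delta^2)\qquad\text{for every }v\in[-1,1]^n.
\end{equation}

For $z\in[-1,1]^\ell$ let $F(z)\eqdef\E[u_1\sign(u_1+\dotsb+u_\ell)]$, where the $u_i$ are independent signs with means $z_i$. The function $F$ is affine in each variable and takes values in $[-1,1]$, so its slope in each variable is also in $[-1,1]$. By symmetry, $F(t,\dotsc,t)=f_\ell(t)$. Define
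\[
  G_i\eqdef\frac1n\sum_{j=1}^nF\bigl(x^{(1)}_j,\dotsc,x^{(i)}_j,c_j,\dotsc,c_j\bigr)\qquad\text{for }0\leq i\leq\ell.
\]
Then $G_\ell$ is the inner product in the statement, and $G_0\geq\mu_\ell$ by Lemma~\ref{lem:signs}. So the event in the statement forces $G_i-G_{i-1}<-\delta$ for some $i$. But $G_i-G_{i-1}=\ip{x^{(i)}-c}{v}$, where the vector of slopes $v\in[-1,1]^n$ is determined by $x^{(1)},\dotsc,x^{(i-1)}$. Conditioning on these words and using \eqref{eq:deviate}, we see that each of the $\ell$ values of $i$ contributes probability at most $N(r+\delta^2)/N(r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}
By Proposition~\ref{prop:rounding}, it suffices to show that a nonempty $\veps$-spread code $C$ has at most $4^{-L}K_L/\veps$ words. Put $\rho\eqdef\mu_L-\veps$. If $\rho<0$, then the point $y=0$ shows that $\abs{C}<L$, so assume that $\rho\geq0$. Since $L$ is even, \eqref{eq:mu} gives $\mu_{L-1}=\frac{L}{L-1}\mu_L$. Hence
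\[
  \mu_{L-1}-(L-1)\delta=\mu_L\qquad\text{for }\delta\eqdef\frac{\mu_L}{(L-1)^2}.
\]

Fix $0\leq r\leq1$, and pick $x$ uniformly from $D_r^L$. Call $x$ \emph{good} if its words are distinct and $\ip{x^{(i)}}{y^{(k)}}\geq\mu_L$ for all $i\neq k$, with $y^{(k)}$ as in Lemma~\ref{lem:ties}. Applying Lemma~\ref{lem:abundance} with $\ell=L-1$ to each of the $L(L-1)$ pairs $(i,k)$, we find that
\[
  \Pr[x\text{ is not good}]\leq\frac{\binom L2+L(L-1)^2N(r+\delta^2)}{N(r)}\leq L^3\,\frac{N(r+\delta^2)}{N(r)}.
\]
As $C$ is $\veps$-spread, Lemma~\ref{lem:ties} shows that $\mcor(x)<\rho$ for every good $x$. For the other tuples we use $\mcor(x)\leq1$. By Corollary~\ref{cor:average},
\[
  \mu_L+r/2\leq\E\mcor(x)\leq\mu_L-\veps+\Pr[x\text{ is not good}],
\]
and therefore
\begin{equation}\label{eq:recursion}
  (\veps+r/2)\,N(r)\leq L^3N(r+\delta^2)\qquad\text{for all }0\leq r\leq1.
\end{equation}

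Let $J\eqdef\lfloor\delta^{-2}\rfloor$. At $r=0$, inequality \eqref{eq:recursion} reads $\veps\abs{C}\leq L^3N(\delta^2)$. At $r=\delta^2,2\delta^2,\dotsc,J\delta^2$ it gives $N(r)\leq2L^3\delta^{-2}N(r+\delta^2)$. Since $N\bigl((J+1)\delta^2\bigr)=1$, we conclude that
\[
  \veps\abs{C}\leq L^3\bigl(2L^3\delta^{-2}\bigr)^{J}.
\]
The right side depends only on $L$. To obtain the stated constant, note that $L\mu_L^2$ increases along even $L$, starting from $\frac12$. So $J\leq\delta^{-2}\leq2L^5$.\qed

\section{Proof of Theorem~\ref{thm:lower}}
Let $L=2k$, and let $M>L$ be even. Form the matrix whose columns are all the vectors in $\{-1,1\}^M$ with sum zero, and take its $M$ rows as the code. Let $(u_1,\dotsc,u_M)$ be a random column, and put $S_L=u_1+\dotsb+u_L$. Every $L$ distinct rows have the same mean correlation $a\eqdef\E\abs{S_L}/L$.

The proof of \eqref{eq:identity} used only that the law of the signs is invariant under permutations, so that identity applies here. Given $u_1,\dotsc,u_L$, the sign $u_{L+1}$ has mean $-S_L/(M-L)$. Thus $a=\Pr[S_L=0]-La/(M-L)$, whence
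\begin{align*}
  a=\frac{M-L}{M}\Pr[S_L=0]&=\frac{M-L}{M}\,\mu_L\prod_{i=0}^{k-1}\frac{M-2i}{M-2i-1}\\
  &=\mu_L\prod_{i=1}^{k}\frac{M-2i}{M-2i+1}\leq\mu_L\Bigl(1-\frac1M\Bigr)^k.
\end{align*}
A Hamming ball containing $L$ codewords must have normalized radius at least $(1-a)/2\geq\tau_L+L\mu_L/(4M)-O(M^{-2})$. This exceeds $\tau_L+\veps$ for some even $M=\frac14L\mu_L\veps^{-1}-O(1)$.\qed

\section{Proof of Theorem~\ref{thm:odd}}
Let $C$ be a nonempty $\veps$-spread code, and put $\delta\eqdef\veps/L$. Fix $0\leq r\leq1$, and pick $x$ uniformly from $D_r^L$. Either two words of $x$ coincide, or one of them has inner product less than $\mu_L-L\delta$ with $\sign\sum_ix^{(i)}$. Lemma~\ref{lem:abundance} with $\ell=L$ thus gives
\[
  N(r)\leq\binom L2+L^2N(r+\delta^2)\leq2L^2N(r+\delta^2).
\]
Using this $\lfloor\delta^{-2}\rfloor+1$ times, we get $\abs{C}=N(0)\leq(2L^2)^{1+L^2/\veps^2}$. The theorem now follows from Proposition~\ref{prop:rounding}.\qed

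\section{Remarks and open problems}
\begin{itemize}
\item The gap between Theorems~\ref{thm:even} and~\ref{thm:odd} comes from the step size $\delta$. For even $L$, Lemma~\ref{lem:ties} lets us spend the fixed margin $\mu_{L-1}-\mu_L$, and the recursion has boundedly many steps. For odd $L$ the only margin we use is $\veps$ itself. We do not know whether $\maxcode_L(\veps)$ is polynomial in $1/\veps$ for odd $L\geq5$.
\item The constant $K_L=L^{O(L^5)}$ has not been optimized. It is conjectured in \cite{ABP} that the lower bound of Theorem~\ref{thm:lower} is the truth up to an additive constant, and our argument is far from showing this.
\item The sharp bound for $L=3$ and the bounds for spherical codes in \cite{ABP} are separate results with different proofs, and we have not treated them.
\end{itemize}

\end{document}
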